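# Weighted popular common independent sets: a short proof by canonical bids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iwamasa, Kobayashi, Mahara and Takazawa recently proved that the weighted popular common independent set problem can be solved in polynomial time. We give a short proof. One recursion assigns a bid to every element, and the largest dual certificate of any popular solution must agree with these bids. A single weighted matroid intersection then solves the problem. In a separate section we extend the theorem to ties and partial orders, answering a question of the same authors.

## 1. Introduction

Let $M$ be a matroid, given by an independence oracle, on a ground set $E=\bigsqcup_{v\in V}E_v$. Each *voter* $v\in V$ has a weight $w(v)>0$ and a total order $\succ_v$ on $E_v$. A *common independent set* is an independent set of $M$ with at most one element in each $E_v$.

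A voter compares two such sets by the elements they give her, and prefers any element to none. Let $\Delta(I,I')$ be the total weight of the voters who prefer $I$, minus the total weight of those who prefer $I'$. A common independent set $I$ is *popular* if $\Delta(I,I')\ge0$ for every common independent set $I'$.

**Theorem 1** (Iwamasa, Kobayashi, Mahara, Takazawa [4]). *In polynomial time one can find a popular common independent set or decide that none exists.*

**Previous results.** Abraham, Irving, Kavitha and Mehlhorn [1] solved the problem for bipartite matchings with unit weights. Mestre [8] allowed arbitrary weights, also with ties. Kavitha, Makino, Schlotter and Yokoi [7] solved the unit-weight problem for arbitrary matroids and partial orders. Kamiyama [5] and Natsui and Takazawa [9] obtained partial results that combine weights and matroids.

The only earlier proof of Theorem 1 that I know is the one in [4]. It defines first and second elements, and shows by a case analysis of exchanges that popular solutions are "well-formed". It then characterizes popularity by promotion paths in an exchange digraph, and proves that the "essential" paths do not depend on the well-formed solution. Its algorithm solves a matroid intersection problem and a longest path problem for each of up to $2|V|$ elements.

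**What is new.** Section 3 proves Theorem 1 by a fixed-point argument. It uses no well-formedness, exchange digraphs or paths. It gives a solution-independent description of all popular solutions, and an algorithm with one call to matroid intersection.

Section 4, which is not needed for Theorem 1, proves the following extension. It was posed as an open problem in [4, Section 6].

**Theorem 2.** *Theorem 1 remains true when each $\succ_v$ is an arbitrary strict partial order and voters abstain between incomparable elements.*

**Borrowed ideas.** Last resorts come from [1]. Certifying a given popular solution by duality, as in Lemma 3, is standard [6, 7, 9]. Our bid recursion is a matroid analogue of the labels in Mestre's pruning algorithm [8]. The new step is to derive this recursion directly from the maximality of a certificate.

## 2. Preliminaries

Delete the loops of $M$, since they lie in no independent set. Add to each $E_v$ a *last resort* $\ell_v$, which is a coloop of $M$ and is worse than every other element of $E_v$.

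A *solution* is an independent set with exactly one element in each $E_v$. Giving the unserved voters their last resorts is a bijection from the original common independent sets to the solutions, and it preserves all votes. So we seek a solution that is popular among solutions.

For $e\in E_v$, write
$$w(e)=w(v),\qquad U(e)=\{f\in E_v: f\succ_v e\}.$$
Let $\operatorname{cl}$ be the closure operator of $M$. For a real function $y$ on a set $D\subseteq E$, and for $t>0$, put
$$S_y(t)=\operatorname{cl}\{x\in D: y(x)\ge t\}.$$
These flats shrink as $t$ increases, and grow as $y$ increases. We write $S_y=S_z$ if they agree for all $t>0$. If $D$ is independent, then
$$x\in S_y(t)\iff y(x)\ge t\qquad(x\in D).\tag{1}$$

For $p:E\to\mathbb R$, an independent set is *$p$-optimal* if it maximizes $p(I)=\sum_{e\in I}p(e)$ over all independent sets $I$. The matroid is $M$ unless we say otherwise. We use three textbook facts; see [10, Chapters 40 and 41].

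* **Greedy criterion** [2]. An independent set $B$ is $p$-optimal if and only if $p\ge0$ on $B$ and $S_{p|B}=S_p$.
* **Weight splitting** [3]. Suppose $B$ has maximum $c$-weight among the sets independent in two matroids. Then $c=p+q$ for some $p,q$ such that $B$ is $p$-optimal in the first matroid and $q$-optimal in the second.
* **Weighted matroid intersection** [3]. Such a set $B$ can be found in polynomial time.

Our algorithms only add, subtract and compare weights.

## 3. Proof of Theorem 1

### Certificates

A *certificate* for a solution $B$ is a function $y:B\to\mathbb R$ such that every $x\in B$ satisfies
$$0\le y(x)\le w(x),\qquad U(x)\subseteq S_y\bigl(y(x)+w(x)\bigr).\tag{2}$$
Think of $y$ as a price. Each voter pays at most her weight, and anything she prefers costs more by at least her weight.

**Lemma 3.** *A solution $B$ is popular if and only if it has a certificate.*

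*Proof.* For each $x\in B$, put $c(x)=w(x)$ and $c(e)=2w(x)$ for $e\in U(x)$. Put $c=0$ elsewhere. Then $c(B)-c(B')=\Delta(B,B')$ for every solution $B'$.

Suppose $B$ is popular. Since $c\ge0$ and every common independent set extends to a solution, $B$ is a common independent set of maximum $c$-weight. Split $c=p+q$ so that $B$ is $p$-optimal in $M$ and $q$-optimal in the partition matroid with classes $E_v$.

Let $x\in B$. Optimality gives $p(x),q(x)\ge0$, so $0\le p(x)\le w(x)$. For $e\in U(x)$ it gives $q(e)\le q(x)$, that is, $p(e)\ge p(x)+w(x)$. Since $S_p=S_{p|B}$, the restriction $p|B$ is a certificate.

Conversely, let $y$ be a certificate. Extend it to $p:E\to\mathbb R$ by putting $p(e)=y(x)+w(x)$ for $x\in B$ and $e\in U(x)$, and $p=0$ on the remaining elements. By (2) we have $S_p=S_y$, so $B$ is $p$-optimal. On the class of $x\in B$, the function $c-p$ equals $w(x)-y(x)\ge0$ on $U(x)\cup\{x\}$ and is $0$ elsewhere. So among solutions $B$ maximizes both $p$ and $c-p$, and hence $c$. ∎

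### Canonical bids

Given a function $y$ on a subset of $E$, define $Ty$ on all of $E$ by
$$(Ty)(e)=\max\Bigl(\{0\}\cup\bigl\{t\in(0,w(e)] : U(e)\subseteq S_y(t+w(e))\bigr\}\Bigr).\tag{3}$$
This is the most that (2) would let the owner of $e$ pay for $e$, or $0$ if it allows no positive payment. The maximum is attained at $0$, at $w(e)$, or at a number $y(x)-w(e)$. Note that $Ty$ depends on $y$ only through $S_y$.

**Lemma 4.** *There is exactly one function $b:E\to\mathbb R$ with $Tb=b$, and it can be computed in polynomial time.*

*Proof.* Formula (3) only produces values in $[0,w(e)]$, so we may restrict attention to functions $b\le w$. For such $b$ and for $t>0$, the inequality $b(x)\ge t+w(e)$ forces $w(x)>w(e)$. Thus $(Tb)(e)$ depends only on the values of $b$ at elements strictly heavier than $e$. So $b=Tb$ is a recursion that defines $b$ in order of decreasing weight.

Each step tests at most $|E|+1$ values of $t$. Each resulting value is a signed sum of at most $|V|$ weights. ∎

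We call $b(e)$ the *bid* of $e$. An element $e$ is *admissible* if $U(e)\subseteq S_b(b(e)+w(e))$. Both notions depend only on the instance.

**Proposition 5.** *A solution $B$ is popular if and only if it is $b$-optimal and all its elements are admissible.*

*Proof.* If $B$ is $b$-optimal, then $S_{b|B}=S_b$. If its elements are also admissible, then $b|B$ is a certificate, so $B$ is popular.

Conversely, let $B$ be popular. For $e\notin B$, the condition $e\in S_y(s)$ says that $B\cup\{e\}$ contains a circuit and that $y\ge s$ on the other elements of this unique circuit. Hence the certificates of $B$ form a polytope, which is nonempty by Lemma 3. Choose a certificate $y$ that maximizes $y(B)$, and put $g=Ty$. We will show that $g=b$.

For $x\in B$, conditions (2) and (3) give $y(x)\le g(x)\le w(x)$ and $U(x)\subseteq S_y(g(x)+w(x))$. Raising $y$ to $g|B$ only enlarges the flats, so $g|B$ is a certificate. By maximality, $g|B=y$.

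Now let $e\notin B$, and let $x$ be the element of $B$ that belongs to the same voter.

* If $e\succ x$, then $e\in S_y(w(e))$ by (2), and $g(e)\le w(e)$.
* If $x\succ e$, then $x\in U(e)$. By (1), $x\notin S_y(t+w(e))$ for all $t>0$. So $g(e)=0$.

Thus, for every $e\in E$ and $t>0$, the inequality $g(e)\ge t$ implies $e\in S_y(t)$. Since $g$ extends $y$, we get $S_g=S_y$. Therefore $Tg=Ty=g$, and Lemma 4 gives $g=b$.

We now have $b|B=y$ and $S_b=S_y$. So $B$ is $b$-optimal by the greedy criterion, and its elements are admissible by (2). ∎

### The algorithm

1. Compute the bids $b$ and the admissible elements.
2. Compute greedily the maximum $b$-weight $\beta$ of an independent set of $M$.
3. By weighted matroid intersection, find a common independent set $B$ of admissible elements that maximizes $b(B)+|B|$.
4. If $b(B)+|B|=\beta+|V|$, return $B$. Otherwise report that no popular solution exists.

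Every common independent set $B$ has $b(B)\le\beta$ and $|B|\le|V|$. Both are equalities exactly when $B$ is a $b$-optimal solution. So the algorithm is correct by Proposition 5, and it runs in polynomial time by Lemma 4. This proves Theorem 1. ∎

**Example.** Voters $1,2,3$ have weights $3,2,2$ and compete for two posts $P,Q$ of capacity one. Voter 1 accepts only $P$, voter 2 has $P\succ Q$, and voter 3 accepts only $Q$. The positive bids are
$$b(1P)=3,\qquad b(2P)=2,\qquad b(2Q)=3-2=1,\qquad b(3Q)=2.$$
The only $b$-optimal solution is $\{1P,\ell_2,3Q\}$. Its elements are admissible, so it is the unique popular solution.

## 4. Partial orders: proof of Theorem 2

Now let each $\succ_v$ be a strict partial order. We replace the bid recursion by a descending auction, which again finds the flats of a largest certificate.

For $x\in E_v$, let $N(x)$ consist of $x$ and the elements of $E_v$ incomparable to $x$. Put $S_y(0)=E$. A *priced set* $(I,y)$ is a common independent set $I$ with a function $y:I\to\mathbb R$ such that every $x\in I$ satisfies
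$$0\le y(x)\le w(x),\qquad U(x)\subseteq S_y(y(x)+w(x)),\qquad N(x)\subseteq S_y(y(x)).\tag{4}$$

A solution $B$ is popular if and only if $(B,y)$ is a priced set for some $y$. To see this, repeat the proof of Lemma 3 with $c(e)=w(x)$ for $x\in B$ and $e\in N(x)$. In the first direction, $q(e)\le q(x)$ gives $p(e)\ge p(x)$ for these $e$, which yields the last condition of (4). In the second direction, put $p(e)=y(x)$ for these $e$.

Let $(I,y)$ be a priced set and let $t>0$. Write $I_t=\{x\in I:y(x)\ge t\}$. An element $e\in E$ is a *$t$-candidate* if
$$e\notin S_y(t),\qquad t\le w(e),\qquad U(e)\subseteq S_y(t+w(e)).$$
We need one observation:

> $(*)$ If $x\in I$ and a $t$-candidate $e$ belong to the same voter, then $x\in N(e)$ and $y(x)<t$.

Indeed, $e\succ x$ would give $e\in S_y(w(e))\subseteq S_y(t)$. Also, $x\succ e$ would give $x\in S_y(t+w(x))$, contrary to (1). Hence $e\in N(x)\subseteq S_y(y(x))$, which forces $y(x)<t$.

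A *$t$-extension* is a nonempty set $J$ of $t$-candidates, at most one per voter, such that $I_t\cup J$ is independent and $N(e)\subseteq\operatorname{cl}(I_t\cup J)$ for all $e\in J$. By $(*)$, adding $J$ to $I_t$ at price $t$ gives a priced set. Call $(I,y)$ *saturated* if it has no $t$-extension for any $t>0$.

**Lemma 6.** *If a popular solution exists, then there is a saturated priced set $(B,y)$ in which $B$ is a solution.*

*Proof.* As in Section 3, the feasible price vectors of each popular solution form a polytope. So we may choose a priced solution $(B,y)$ that maximizes $y(B)$ over all priced solutions.

Suppose it has a $t$-extension $J$. Let $R$ consist of the elements of $B$ that belong to the voters of $J$. By $(*)$, $R\cap B_t=\emptyset$ and $R\subseteq\operatorname{cl}(B_t\cup J)$. Since $|R|=|J|$, the independent sets $B_t\cup R$ and $B_t\cup J$ have the same closure. Hence $B'=(B\setminus R)\cup J$ has the same size and closure as $B$, and is a solution.

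Put $y'=t$ on $J$ and $y'=y$ on $B\setminus R$. For $s>t$ we have $S_{y'}(s)=S_y(s)$. For $0<s\le t$ we have $S_{y'}(s)\supseteq\operatorname{cl}(B_t\cup J)\supseteq R$, so $S_{y'}(s)\supseteq S_y(s)$. Thus $(B',y')$ satisfies (4). Since $y<t$ on $R$, we get $y'(B')>y(B)$, a contradiction. ∎

**Lemma 7.** *Any two saturated priced sets $(I,y)$ and $(I',y')$ satisfy $S_y=S_{y'}$.*

*Proof.* Otherwise there is a largest $t>0$ with $S_y(t)\ne S_{y'}(t)$; it is one of the finitely many prices. By symmetry, assume $S_{y'}(t)\not\subseteq S_y(t)$. Extend $I_t$ to a basis $I_t\cup J$ of $I_t\cup I'_t$. Then $\emptyset\ne J\subseteq I'_t\setminus S_y(t)$.

Let $e\in J$. The flats agree above $t$, so $y'(e)=t$. Now (4) for $(I',y')$ gives $t\le w(e)$ and
$$U(e)\subseteq S_{y'}(t+w(e))=S_y(t+w(e)),\qquad N(e)\subseteq S_{y'}(t)\subseteq\operatorname{cl}(I_t\cup J).$$
So $J$ is a $t$-extension of $(I,y)$, a contradiction. ∎

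**Lemma 8.** *A saturated priced set can be found in polynomial time.*

*Proof.* We first show how to find a $t$-extension of $(I,y)$ for a given $t$. Let $A$ be the set of $t$-candidates, and repeat these steps.

1. By matroid intersection, find a largest $J\subseteq A$ with at most one element per voter such that $I_t\cup J$ is independent.
2. If $J$ is empty, report that there is no $t$-extension. If $J$ is a $t$-extension, return it.
3. Otherwise delete from $A$ an element $e\in J$ with $N(e)\not\subseteq\operatorname{cl}(I_t\cup J)$.

For correctness, it suffices to show that step 3 never deletes an element of a $t$-extension $K\subseteq A$. Distinct candidates of one voter are incomparable, because anything preferred to a candidate lies in $S_y(t)$. So all candidates of the voters of $K$ lie in $\operatorname{cl}(I_t\cup K)$.

Extend $I_t\cup K$ by elements of $J$ to a basis of $I_t\cup K\cup J$. The added elements belong to voters not served by $K$. By the maximality of $|J|$, this basis therefore has at most $|I_t\cup J|$ elements. Hence $I_t\cup J$ spans $K$. So every $e\in K$ has $N(e)\subseteq\operatorname{cl}(I_t\cup K)\subseteq\operatorname{cl}(I_t\cup J)$, and is not deleted.

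Now start with $I=\emptyset$ and $\tau=\max_v w(v)$. While a $t$-extension exists for some $t\in(0,\tau]$, take the largest such $t$, add a $t$-extension to $I$ at price $t$, and set $\tau=t$. There are at most $|V|$ such rounds.

For $t\le\tau$ we have $I_t=I$. So the $t$-extensions depend on $t$ only through the inequalities $t\le w(v)$ and $t\le y(x)-w(v)$, for $v\in V$ and $x\in I$. The largest $t$ is therefore found by testing $\tau$ and those right-hand sides that lie in $(0,\tau]$. Each price is a signed sum of at most $|V|$ weights.

Finally, suppose the output $(I,y)$ had a $t$-extension. Then $t\le\max_v w(v)$. Since the prices used never increase, $I_t$ was the current set at some stage with $\tau\ge t$. The same extension was available then, so a further element would have been added at a price of at least $t$. This contradicts the definition of $I_t$. ∎

*Proof of Theorem 2.* Compute a saturated priced set $(I,z)$, and put
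$$\pi(e)=\max\{t\ge0:e\in S_z(t)\}\qquad(e\in E).$$
This is finite because $M$ has no loops, and $S_\pi=S_z$. Call $e$ *allowed* if
$$\pi(e)\le w(e),\qquad U(e)\subseteq S_\pi(\pi(e)+w(e)),\qquad N(e)\subseteq S_\pi(\pi(e)).$$

If $B$ is a $\pi$-optimal solution of allowed elements, then $S_{\pi|B}=S_\pi$. So $(B,\pi|B)$ is a priced set, and $B$ is popular.

Conversely, suppose a popular solution exists, and take $(B,y)$ from Lemma 6. Lemma 7 gives $S_y=S_z=S_\pi$, and then (1) gives $y=\pi|B$. So $B$ is a $\pi$-optimal solution of allowed elements.

Hence steps 2–4 of the algorithm in Section 3 solve the problem, with $\pi$ in place of $b$ and "allowed" in place of "admissible". ∎
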